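\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\title{Universal and $n$-universal quadratic forms over\\ complete discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 1$ and every complete discrete valuation ring, of any characteristic and with any residue field, we determine which integral quadratic forms represent all integral forms in $n$ variables. Over local fields, including those of characteristic $2$, the criterion is purely numerical.
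\end{abstract}

\section{Introduction}

Throughout, $\oo$ is a complete discrete valuation ring with field of fractions $F$, maximal ideal $\p=\pi\oo$, residue field $k$ and valuation $\ord$. The characteristics of $F$ and $k$ are arbitrary, and $k$ may be infinite or imperfect. Dimensions are taken over $k$, and $\lambda(T)$ is the length of an $\oo$-module $T$. If $\lambda(T)<\infty$, the kernel and cokernel of $\pi$ on $T$ have the same dimension.

A \emph{lattice} is a free $\oo$-module $M$ of finite rank with a quadratic form $Q:M\to\oo$. Thus all our lattices are integral. The polar form is $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and $\rad M=\{x\in M\mid b(x,M)=0\}$. We call $M$ \emph{non-degenerate} if $\rank\rad M\leq 1$ and $Q$ has no nontrivial zero on $\rad M$. This is not assumed unless stated. The form $xy$, over $\oo$ or $k$, is denoted by $H$, and the form $\sum a_ix_i^2$ by $\langle a_1,\ldots,a_m\rangle$.

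We say that $M$ \emph{represents} $N$ if some linear map $N\to M$ preserves the forms. We call $M$ \emph{$n$-universal} if it represents every lattice of rank $n$, and \emph{universal} if it is $1$-universal, i.e.\ if $Q(M)=\oo$. Testing only non-degenerate lattices, as is customary, gives the same notion (Corollary \ref{open}).

Xu and Zhang [XZ] found the universal lattices over non-dyadic local fields, and those of rank at most $3$ over finite extensions of $\mathbb Q_2$. Beli [B2, Theorem 2.1] treated all ranks over finite extensions of $\mathbb Q_2$. For $n\geq 2$ the problem was solved by He, Hu and Xu [HHX] over non-dyadic local fields and by He and Hu [HH1, HH2] over finite extensions of $\mathbb Q_2$. These results require $k$ to be finite and $\operatorname{char}F\neq 2$. The general dyadic ones rest on bases of norm generators and on Beli's representation theorem [B1], hence on orthogonal bases and the Hilbert symbol.

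Here we remove all hypotheses on $F$ and $k$. Theorem \ref{main} characterizes $n$-universality, for every $n$, by finitely many conditions on a sequence of quadratic spaces over $k$ attached to $M$. Theorem \ref{perfect} turns these conditions into inequalities between dimensions when $k$ is finite or perfect of characteristic $2$. It covers, in one statement, the fields of the papers just cited and the local fields of characteristic $2$. For the latter, and for infinite residue fields of characteristic $2$, we know of no earlier criterion, even when $n=1$. The answer does change with the characteristic. For odd $n\geq 3$, the least rank of a non-degenerate $n$-universal lattice over a local field of characteristic $2$ is $n+2$ rather than $n+3$ (Corollary \ref{rank}).

The proofs do not use the results above, but several ideas have older sources. The sequence in \S1.2 is obtained by iterating a transformation of the kind introduced by Watson [W]. Its quotients are versions of Springer's residue forms, as in the theory of norms on quadratic spaces [BT, ET]. Theorem \ref{rep} is modelled on O'Meara's non-dyadic representation theorem [OM], and Lemma \ref{adapt} adapts Kneser's construction of neighbouring lattices. Theorem \ref{rep} concerns one lattice $N$ at a time. The main step, carried out in \S2, is to eliminate $N$ from it.

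\subsection{Quadratic spaces over the residue field}

For a finite-dimensional quadratic space $(W,q)$ over $k$, let $\rad W$ be the radical of the polar form, and let $\ind W$ be the largest dimension of a subspace on which $q$ vanishes. We call $W$ \emph{regular} if $q$ has no nontrivial zero on $\rad W$. A form-preserving linear map from a regular space is injective. By Witt's decomposition [EKM, \S\S7--8],
\[
W\cong W^0\perp H^h\perp W^{\rm an},\qquad \ind W=\dim W^0+h,
\]
where $q$ vanishes on $W^0$ and $W^{\rm an}$ is anisotropic. The space $W$ is regular iff $W^0=0$.

\subsection{The lattices $M_j$ and the spaces $V_j$}

For a lattice $M$ put $M_{-1}=M_0=M$ and
\[
M_{j+1}=\{x\in M_j\mid Q(x)\in\p^{j+1},\ b(x,M_j)\subseteq\p^{j+1}\}\qquad(j\geq 0).
\]
These are submodules with $Q(M_j)\subseteq\p^j$ and $\pi M_j\subseteq M_{j+1}$. The form $q_j=\pi^{-j}Q\bmod\p$ makes
\[
V_j=M_j/M_{j+1}
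\]
a regular quadratic space over $k$. Note that $V_{-1}=0$. We set
\[
d_j=\dim V_j,\qquad h_j=\ind V_j,\qquad m_j=d_{j-1}+d_j,\qquad t_j=h_{j-1}+h_j.
\]
For another lattice $L$ we write $L_j$, $V_j(L)$, $t_j(L)$ and so on. We also put $M_\infty=\bigcap M_j$, $w(x)=\sup\{j\mid x\in M_j\}$ and, for $j\geq 0$,
\[
X_j=\{x\in M\mid b(x,M_{j+1})\subseteq\p^{j+1}\},\qquad
Z_j=\{x\in M\mid b(x,M_j)\subseteq\p^{j+1}\}.
\]

\begin{lemma}\label{chain}
Let $j\geq 0$.

(i) Multiplication by $\pi$ embeds $V_j$ isometrically in $V_{j+2}$, and $w(\pi x)=w(x)+2$. Hence $t_j\leq t_{j+1}$, $M\cap\pi^{-1}M_{j+1}=M_{j-1}$ and $m_j=\dim M/(M_{j+1}+\pi M)$.

(ii) $M=X_0\supseteq Z_0\supseteq X_1\supseteq Z_1\supseteq\cdots$ and $\pi X_j\subseteq Z_{j+1}$.

(iii) $M_{j+1}=\{x\in Z_j\mid Q(x)\in\p^{j+1}\}$.

(iv) $Q(M_\infty)=0$, and $M_j\subseteq M_\infty+\pi M$ for large $j$.
\end{lemma}
\begin{proof}
(i) Since $b(M_j,M_{j+1})\subseteq\p^{j+1}$, we have $\pi M_j\subseteq M_{j+2}$. The induced map $V_j\to V_{j+2}$ preserves the forms, so it is injective. This gives all the statements but the last. For that one, compare the kernel and cokernel of $\pi$ on $M/M_{j+1}$.

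(ii) follows from the definitions and from $\pi M_j\subseteq M_{j+2}$.

(iii) If $x\in Z_j$ and $Q(x)\in\p^{j+1}$, then $x\in M_j$ by (ii) and induction on $j$, so $x\in M_{j+1}$. The converse is clear.

(iv) The first statement is clear. For each $c$, the images of the $M_j$ in $M/\pi^cM$ stabilize, and the stable images form a surjective inverse system. By completeness, an element of the stable image in $M/\pi M$ lifts to a vector lying in $M_j+\pi^cM$ for all $j$ and $c$. Such a vector lies in $M_\infty$.
\end{proof}

\subsection{The invariants $\delta_j(r)$ and $\nu_j$}

For $j\geq 0$, the vectors $x\in M$ with $Q(x)\in\p^j$ and $b(x,M)\subseteq\p^{j+1}$ form a submodule of $M_j$. Let $K_j\subseteq\rad V_j$ be its image in $V_j$. An \emph{$r$-extension} of $V_j$ is a quadratic space $W$ over $k$ that contains $V_j$ as a subspace of codimension $r$ and satisfies $K_j\subseteq\rad W$. We define
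\[
\delta_j(r)=\min\{\ind W\mid W\text{ is an $r$-extension of }V_j\}.
\]
Passing to a hyperplane, or adding an orthogonal line or a copy of $H$, gives
\begin{equation}\label{mono}
\delta_j(r)\leq\delta_j(r+1)\leq\delta_j(r)+1,\qquad \delta_j(r+2)\leq\delta_j(r)+1.
\end{equation}

For $j\geq 1$ we put $Y_j=Z_j\cap M_2$, which contains $M_{j+1}$, and
\[
\nu_j=\dim\,(Y_j+\pi M)/(M_{j+1}+\pi M).
\]
Then $\nu_1=0$, and Lemma \ref{chain} shows that
\begin{equation}\label{mnu}
m_j-\nu_j=\dim M/(Y_j+\pi M)\quad\text{is non-decreasing in $j$.}
\end{equation}

Each $x\in X_j$ defines a linear form $\ell_x$ on $V_j$ by $\ell_x(y)=\pi^{-j}b(x,y)\bmod\p$.

\begin{lemma}\label{dual}
The forms $\ell_x$ with $x\in X_j$ are exactly the linear forms on $V_j$ that vanish on $K_j$.
\end{lemma}
\begin{proof}
Clearly $\ell_x(K_j)=0$. Let $P=\{x\in M\mid b(x,M)\subseteq\p^{j+1}\}$. The map $M/P\to\Hom(M/P,\oo/\p^{j+1})$ given by $b$ is injective, hence bijective by comparison of lengths. If $\ell(K_j)=0$, then $\pi^j\ell:M_j\to\oo/\p^{j+1}$ vanishes on $M_j\cap P$, so it is defined on $(M_j+P)/P$. The ring $\oo/\p^{j+1}$ is self-injective, so $\pi^j\ell$ extends to $M/P$. It is therefore given by $b(x,\cdot)$ for some $x\in M$. Then $x\in X_j$ and $\ell=\ell_x$.
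\end{proof}

\subsection{The representation theorem}

Let $L$ be a lattice and $j\geq 0$. A \emph{$j$-pair} in $L$ is a pair $(B,C)$ of submodules of finite colength such that
\[
\pi B\subseteq C\subseteq B,\qquad Q(B)\subseteq\p^j,\qquad Q(C)\subseteq\p^{j+1},\qquad b(B,C)\subseteq\p^{j+1}.
\]
Given such a pair, we always write $A=L\cap\pi^{-1}C$. Then $Q(A)\subseteq\p^{j-1}$ and $b(A,B)\subseteq\p^j$. So $A/B$ and $B/C$ are quadratic spaces over $k$, with forms induced by $\pi^{1-j}Q$ and $\pi^{-j}Q$. Put
\[
\tau(B,C)=\ind(A/B)+\ind(B/C).
\]
By Lemma \ref{chain}(i), $(L_j,L_{j+1})$ is a $j$-pair with $\tau=t_j(L)$.

We write $N^-$ for the lattice $N$ with its form multiplied by $-1$.

\begin{lemma}\label{obstruct}
If $M$ represents $N$ and $(B,C)$ is a $j$-pair in $L=M\perp N^-$, then
\[
\dim L/(M+C+\pi L)\leq\tau(B,C).
\]
\end{lemma}
\begin{proof}
The graph $S$ of a representation satisfies $Q(S)=0$ and $S+M=L$. So $L/(M+C+\pi L)$ is a quotient of the cokernel of $\pi$ on $S/(S\cap C)$. The kernel of $\pi$ on this module is $(S\cap A)/(S\cap C)$. Its dimension is at most $\tau(B,C)$, because $(S\cap A)/(S\cap B)$ and $(S\cap B)/(S\cap C)$ are totally isotropic subspaces of $A/B$ and $B/C$.
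\end{proof}

\begin{lemma}\label{complement}
Let $L$ be a lattice and $U$ a submodule containing $\pi L$. Suppose that $\dim L/(U+L_{j+1})\leq t_j(L)$ for all $j\geq 0$. Then $L=U+S$ for some submodule $S$ with $Q(S)=0$.
\end{lemma}
\begin{proof}
We use induction on $\rank L$, and we may assume that $U\neq L$. If all $V_j(L)$ are anisotropic, then $L=U+L_j$ for all $j$, and $S=L_\infty$ will do by Lemma \ref{chain}(iv). Otherwise let $J$ be the least index with $V_J(L)$ isotropic. Then $L=U+L_J$ and $h_{J-1}(L)=0$. So we may replace $(L,Q,U)$ by $(L_J,\pi^{-J}Q,U\cap L_J)$ and assume that $h_0(L)>0$.

Call $x\in L$ \emph{hyperbolic} if $Q(x)=0$ and $b(x,L)=\oo$. Such vectors exist. Indeed, since $V_0(L)$ is regular and isotropic, there are $v,v'$ with $Q(v)\in\p$ and $b(v,v')=1$, and Hensel's lemma gives $c\in\p$ with $Q(v+cv')=0$. Every hyperbolic $x$ gives a splitting
\begin{equation}\label{split}
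L=(\oo x+\oo y)\perp L',\qquad Q(y)=0,\quad b(x,y)=1.
\end{equation}
The vectors $y_z=y+z-Q(z)x$ with $z\in L'$ are hyperbolic, and together with $x$ they generate $L$.

Let $P$ be the largest of the modules $U,\,U+L_1,\,U+L_2,\ldots$ that differs from $L$. We claim that some hyperbolic $x\notin P$ satisfies $b(x,U)=\oo$. Start with any hyperbolic $x\notin P$, and suppose that $b(x,U)\subseteq\p$. Then $b(x,U+L_1)\subseteq\p$, so $P=U+L_1$ and no $y_z$ lies in $P$. If $b(y_z,U)\subseteq\p$ for all $z$, then $b(L,U)\subseteq\p$. The image of $U$ in $V_0(L)$ then lies in the radical, so $\dim L/(U+L_1)\geq 2h_0(L)>t_0(L)$, contrary to the hypothesis. Hence some $y_z$ has the properties claimed.

Take $x$ as in the claim, with a splitting \eqref{split}. Induction on $j$ gives
\[
L_j=\pi^{\lceil j/2\rceil}(\oo x+\oo y)\perp L'_j,\qquad\text{so}\qquad t_j(L')=t_j(L)-1\quad(j\geq 0).
\]
As $b(x,U)=\oo$, we have $L=U+\oo x+L'$. With $U'=L'\cap(U+\oo x)$ it follows that
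\[
L'/(U'+L'_{j+1})\cong L/(U+\oo x+L_{j+1}).
\]
This space is zero if $U+L_{j+1}=L$. Otherwise $U+L_{j+1}\subseteq P$, so its dimension is $\dim L/(U+L_{j+1})-1$. In both cases the dimension is at most $t_j(L')$. By induction $L'=U'+S'$ with $Q(S')=0$, and we take $S=\oo x+S'$.
\end{proof}

\begin{theorem}\label{rep}
Let $L=M\perp N^-$. Then $M$ represents $N$ iff
\[
\dim L/(M+L_{j+1}+\pi L)\leq t_j(L)\qquad\text{for all }j\geq 0.
\]
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{obstruct}. Conversely, Lemma \ref{complement} with $U=M+\pi L$ gives a submodule $S$ with $Q(S)=0$ that projects onto $N/\pi N$, hence onto $N$. A section of $S\to N$ has the form $u\mapsto\sigma u+u$ with $\sigma:N\to M$ linear, and $\sigma$ preserves the forms.
\end{proof}

\begin{corollary}\label{open}
If $M$ does not represent $N$, then for some $j$ it represents no form whose coefficients are congruent to those of $N$ modulo $\p^{j+1}$. In particular, $M$ is $n$-universal as soon as it represents all non-degenerate lattices of rank $n$.
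\end{corollary}
\begin{proof}
The $j$th inequality of Theorem \ref{rep} depends only on the forms modulo $\p^{j+1}$. The non-degenerate forms are dense, since they are defined by the non-vanishing of the discriminant (the half-discriminant in odd rank).
\end{proof}

\section{The main result}

Given a lattice $M$, fix an integer $a\geq 0$ such that
\begin{equation}\label{a}
\{x\in M\mid b(x,M)\subseteq\p^{a+1}\}\subseteq\rad M+\pi M,\qquad M_{2a+2}\subseteq M_\infty+\pi M.
\end{equation}
The first inclusion says that the nonzero elementary divisors of the matrix of $b$ have order at most $a$. The second holds for large $a$ by Lemma \ref{chain}(iv). If $\rad M=0$ it follows from the first, because $\pi^{a+1}M\subseteq M_{2a+2}$ gives $b(M_{2a+2},M)\subseteq\p^{a+1}$.

\begin{theorem}\label{main}
Let $M$ be a lattice over a complete discrete valuation ring and let $n\geq 1$. Then $M$ is $n$-universal if and only if it satisfies the following condition $\mathrm I$ and the conditions $\mathrm{II}_j$ for all $j\geq 1$.

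\medskip
$\mathrm I$. \ $\delta_0(n)\geq n$.

\smallskip
$\mathrm{II}_j$. \ $\delta_{j-1}(r)+\delta_j(s)\geq n$ whenever $r,s\geq 0$ and $r+s=\max\{n-\nu_j,0\}$.
\medskip

\noindent Moreover, it is enough to check $\mathrm{II}_j$ for $j\leq 2a+1$.
\end{theorem}

\noindent{\bf Remarks}

{\bf 1.} By \eqref{mono}, condition $\mathrm{II}_j$ is unchanged if we allow all $r,s\geq 0$ with $r+s\geq n-\nu_j$.

{\bf 2.} If $K_0=K_1=0$, for instance if $\operatorname{char}k\neq 2$, then only $\mathrm I$ and $\mathrm{II}_1$ are needed. Indeed, by Lemma \ref{chain}(i), an $r$-extension of $V_{j-1}$ and an $s$-extension of $V_j$ are then extensions of $V_0$ and $V_1$ in some order. Their total codimension is $r+s+m_j-m_1$, which is at least $r+s+\nu_j$ by \eqref{mnu}.

{\bf 3.} The numbers $\delta_j(r)$ belong to the theory of quadratic forms over $k$, and for a general $k$ some such input is unavoidable. If $M$ is the orthogonal sum of a lattice $M'$ and the form $\pi(x_1y_1+\cdots+x_ny_n)$, then $M$ is $n$-universal iff $M'/\pi M'$ represents all $n$-ary forms over $k$.
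\medskip

We first turn a failure of one of the conditions into a lattice that $M$ does not represent.

\begin{lemma}\label{nec}
An $n$-universal lattice $M$ satisfies $\mathrm I$ and every $\mathrm{II}_j$.
\end{lemma}
\begin{proof}
Suppose that $\mathrm{II}_j$ fails. Then there are an $r$-extension $W'$ of $V_{j-1}$ and an $s$-extension $W$ of $V_j$ with $\ind W'+\ind W<n$, where $\nu:=n-r-s$ satisfies $0\leq\nu\leq\nu_j$. If $\mathrm I$ fails, we have the same data with $j=0$, $r=\nu=0$, $s=n$ and $W'=0$. We treat both cases together, ignoring summands of rank $0$.

Let $N=G_1\oplus G_2\oplus G_3$, with $G_1,G_2,G_3$ free of ranks $r,s,\nu$. Identify $W'$ with $V_{j-1}\oplus G_1/\pi G_1$ and $W$ with $V_j\oplus G_2/\pi G_2$. By Lemma \ref{dual}, the forms on $W'$ and $W$ are the reductions of
\begin{equation}\label{forms}
\begin{aligned}
&\pi^{1-j}\bigl(Q(x)+b(x,\theta u_1)\bigr)+g_1(u_1)&&(x\in M_{j-1},\ u_1\in G_1),\\
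&\pi^{-j}\bigl(Q(x)+b(x,\theta u_2)\bigr)+g_2(u_2)&&(x\in M_j,\ u_2\in G_2),
\end{aligned}
\end{equation}
for some linear maps $\theta:G_1\to X_{j-1}$, $\theta:G_2\to X_j$ and some $\oo$-valued quadratic forms $g_1,g_2$. Choose $y_1,\ldots,y_\nu\in Y_j$ linearly independent modulo $M_{j+1}+\pi M$, and let $\theta$ send a basis of $G_3$ to $\pi^{-1}y_1,\ldots,\pi^{-1}y_\nu$. This defines $\theta:N\to\pi^{-1}M_2$. By Lemma \ref{chain}(ii),
\begin{equation}\label{theta}
\theta(\pi N)\subseteq Z_j,\qquad\theta(G_2+\pi N)\subseteq X_j.
\end{equation}
For $u=u_1+u_2+u_3\in N$ put
\[
E(u)=\pi^{j-1}g_1(u_1)+\pi^jg_2(u_2),\qquad Q_N(u)=Q(\theta u)-E(u).
\]
As $Q(M_2)\subseteq\p^2$, the form $Q_N$ takes values in $\oo$. So $N$ is a lattice of rank $n$.

Let $L=M\perp N^-$. For $x\in FM$ and $u\in N$, write $[x,u]$ for the vector $(x+\theta u)+u$ of $FL$. It lies in $L$ iff $x+\theta u\in M$. If $b_E$ is the polar form of $E$, then
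\begin{align*}
Q([x,u])&=Q(x)+b(x,\theta u)+E(u),\\
b([x,u],[x',u'])&=b(x,x')+b(x,\theta u')+b(x',\theta u)+b_E(u,u').
\end{align*}
These formulas and \eqref{theta} show that
\[
B=[M_j,\,G_2+\pi N],\qquad C=[M_{j+1},\,\pi N]
\]
form a $j$-pair in $L$.

We compute $A$. A vector of $\pi^{-1}C$ has the form $[\pi^{-1}x,u]$ with $x\in M_{j+1}$ and $u\in N$. It lies in $L$ iff $x+\theta(\pi u_3)\in\pi M$. By the choice of the $y_i$, this means that $u_3\in\pi G_3$ and $x\in\pi M$. So Lemma \ref{chain}(i) gives
\[
A=[M_{j-1},\,G_1+G_2+\pi N].
\]
By \eqref{forms} we have $A/B\cong W'$ and $B/C\cong W$, so $\tau(B,C)<n$. But $C\subseteq M+\pi L$, so $\dim L/(M+C+\pi L)=n$. By Lemma \ref{obstruct}, $M$ does not represent $N$.
\end{proof}

The converse is less direct. An obstruction given by Theorem \ref{rep} involves the pair $(L_j,L_{j+1})$ of $L=M\perp N^-$. In residue characteristic $2$ this pair need not contain $(M_j,M_{j+1})$, so its quotients need not be extensions of $V_{j-1}$ and $V_j$. The next two lemmas move it to a pair that does contain $(M_j,M_{j+1})$, without increasing $\tau$.

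\begin{lemma}\label{length}
Let $(B,C)$ be a $j$-pair in a lattice $L$. If
\[
\lambda(L/B)+\lambda(L/C)\leq\lambda(L/L_j)+\lambda(L/L_{j+1}),
\]
then $\tau(B,C)\leq t_j(L)$.
\end{lemma}
\begin{proof}
Let $i\geq -1$ and let $D\subseteq L$ be a submodule of finite colength with $Q(D)\subseteq\p^{i+1}$. We claim that
\begin{equation}\label{colength}
\lambda(L/D)\geq\lambda(L/L_{i+1})-h_i(L).
\end{equation}
This is trivial for $i=-1$. For $i\geq 0$ put
\[
D'=\{x\in D\mid b(x,L_{i+1})\subseteq\p^{i+1}\},\qquad D''=D\cap L_{i+1}\subseteq D'.
\]
By Lemma \ref{chain}(ii) and (iii), $D'\subseteq L_i$. So $D'/D''$ is a totally isotropic subspace of $V_i(L)$. Also $b$ embeds $D/D'$ in $\Hom(L_{i+1}/D'',\oo/\p^{i+1})$. Thus $\lambda(D/D'')\leq h_i(L)+\lambda(L_{i+1}/D'')$, which is \eqref{colength}.

Apply \eqref{colength} to the inverse images of totally isotropic subspaces of largest dimension in $A/B$ and $B/C$, with $i=j-1$ and $i=j$ respectively. We obtain
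\begin{align*}
\lambda(L/B)-\ind(A/B)&\geq\lambda(L/L_j)-h_{j-1}(L),\\
\lambda(L/C)-\ind(B/C)&\geq\lambda(L/L_{j+1})-h_j(L).
\end{align*}
Adding these proves the lemma.
\end{proof}

\begin{lemma}\label{adapt}
Let $L=M\perp N^-$ and $j\geq 0$. There is a $j$-pair $(B,C)$ in $L$ such that
\[
M_j\subseteq B,\qquad M_{j+1}\subseteq C\subseteq M+L_{j+1},\qquad\tau(B,C)\leq t_j(L).
\]
\end{lemma}
\begin{proof}
Put
\begin{align*}
B'&=\{x\in L_j\mid b(x,M_{j+1})\subseteq\p^{j+1}\},& B&=M_j+B',\\
C'&=\{x\in L_{j+1}\mid b(x,M_j)\subseteq\p^{j+1}\},& C&=M_{j+1}+C'.
\end{align*}
These modules have finite colength in $L$. We have $\pi B'\subseteq C'\subseteq B'$, so $\pi B\subseteq C\subseteq B$. Each of $M_j,B'$ pairs with each of $M_{j+1},C'$ into $\p^{j+1}$. Hence $b(B,C)\subseteq\p^{j+1}$, and so $b(B,B)\subseteq\p^j$. Checking on the two summands now gives $Q(B)\subseteq\p^j$ and $Q(C)\subseteq\p^{j+1}$. Thus $(B,C)$ is a $j$-pair with the required inclusions.

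Since $b(L_j,C')$ and $b(L_{j+1},B')$ lie in $\p^{j+1}$, the form $b$ gives embeddings
\begin{align*}
L_j/B'&\hookrightarrow\Hom\bigl(M_{j+1}/(M_{j+1}\cap C'),\,\oo/\p^{j+1}\bigr),\\
L_{j+1}/C'&\hookrightarrow\Hom\bigl(M_j/(M_j\cap B'),\,\oo/\p^{j+1}\bigr).
\end{align*}
So $\lambda(L_j/B')\leq\lambda(C/C')$ and $\lambda(L_{j+1}/C')\leq\lambda(B/B')$. Subtracting the sum of these inequalities from $\lambda(L/B')+\lambda(L/C')$ gives the hypothesis of Lemma \ref{length}.
\end{proof}

\begin{lemma}\label{suff}
If $M$ satisfies $\mathrm I$ and every $\mathrm{II}_j$, then it is $n$-universal.
\end{lemma}
\begin{proof}
Suppose that $M$ does not represent a lattice $N$ of rank $n$, and let $L=M\perp N^-$. By Theorem \ref{rep}, for some $j\geq 0$ we have
\[
t_j(L)<n':=\dim L/(M+L_{j+1}+\pi L)\leq n.
\]
Note that $b(x,L)=b(x,M)$ for $x\in M$.

If $j=0$, then $M\cap L_1=M_1$, and $V_0(L)$ is an $n'$-extension of $V_0$. So $\delta_0(n')<n'$, and \eqref{mono} gives $\delta_0(n)<n$, contrary to $\mathrm I$.

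Let $j\geq 1$ and take $(B,C)$ from Lemma \ref{adapt}. Then $M_{j-1}\subseteq A$. The natural maps $V_{j-1}\to A/B$ and $V_j\to B/C$ preserve the forms, so they are injective. They send $K_{j-1}$ and $K_j$ into the radicals. So $A/B$ is an $r$-extension of $V_{j-1}$ and $B/C$ is an $s$-extension of $V_j$ for some $r,s\geq 0$, and
\begin{equation}\label{small}
\delta_{j-1}(r)+\delta_j(s)\leq\tau(B,C)<n'.
\end{equation}
Since $A/C$ is the kernel of $\pi$ on $L/C$,
\begin{align*}
r+s+m_j&=\dim L/(C+\pi L)\\
&=\dim L/(M+C+\pi L)+\dim M/(M\cap(C+\pi L)).
\end{align*}
The first summand is at least $n'$, because $C\subseteq M+L_{j+1}$.

To bound the second, note that a vector of $M\cap(C+\pi L)$ is congruent modulo $\pi M$ to some $y\in M$ with $y+\pi u\in C$ for some $u\in N$. From $b(C,M_j)\subseteq\p^{j+1}$ we get $y\in Z_j\subseteq Z_1$. From $Q(y)-\pi^2Q_N(u)\in\p^{j+1}$ we get $Q(y)\in\p^2$. By Lemma \ref{chain}(iii), $y\in M_2$, so $y\in Y_j$. Thus $M\cap(C+\pi L)\subseteq Y_j+\pi M$, and by \eqref{mnu} the second summand is at least $m_j-\nu_j$.

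We conclude that $r+s\geq n'-\nu_j$. For $s'=s+n-n'$ we then have $r+s'\geq n-\nu_j$, while \eqref{mono} and \eqref{small} give $\delta_{j-1}(r)+\delta_j(s')<n$. By Remark 1 this contradicts $\mathrm{II}_j$.
\end{proof}

\begin{lemma}\label{finite}
(i) If $j\geq 2a$, then $K_j$ is the image of $M_j\cap\rad M$ in $V_j$.

(ii) If $j\geq 2a+2$, then $\mathrm{II}_{j-1}$ implies $\mathrm{II}_j$.
\end{lemma}
\begin{proof}
(i) By \eqref{a}, a vector $x$ with $b(x,M)\subseteq\p^{j+1}$ lies in $\rad M+\pi^{j+1-a}M$, and $\pi^{j+1-a}M\subseteq M_{2(j+1-a)}\subseteq M_{j+1}$.

(ii) By \eqref{a} and Lemma \ref{chain}(i), $M_j=\pi M_{j-2}+M_\infty$. So multiplication by $\pi$ is an isometry of $V_{j-2}$ onto $V_j$. By (i) it maps $K_{j-2}$ into $K_j$. Hence $\delta_j(s)\geq\delta_{j-2}(s)$ for all $s$. Also $m_j=m_{j-1}$, so $\nu_j\leq\nu_{j-1}$ by \eqref{mnu}. Now use Remark 1.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} The conditions are necessary by Lemma \ref{nec} and sufficient by Lemma \ref{suff}. The last statement follows from Lemma \ref{finite}(ii). \qed
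\medskip

For $n=1$, the case considered in [B2, Theorem 2.1], the invariants $\nu_j$ can be dropped.

\begin{corollary}\label{one}
$M$ is universal iff the map $q_j+\ell:V_j\to k$ is surjective for every $j\geq 0$ with $t_j=0$ and every linear form $\ell$ on $V_j$ that vanishes on $K_j$.
\end{corollary}
\begin{proof}
Let $M$ be universal and $t_j=0$. Theorem \ref{main} and Remark 1 give $\delta_j(1)\geq 1$. So for each $c\in k$ the form $q_j(y)+z\ell(y)-cz^2$ on $V_j\oplus k$ has a nontrivial zero. Here $z\neq 0$ because $V_j$ is anisotropic, so $c$ is a value of $q_j+\ell$.

For the converse let $c\in\oo$. By Corollary \ref{open}, it suffices to pass from a solution $x\in M$ of $Q(x)\equiv c\pmod{\p^j}$ to a solution modulo $\p^{j+1}$.

If $x\notin X_j$, then $b(x,y)=c-Q(x)$ for some $y\in M_{j+1}$, and $x+y$ is a solution. Let $x\in X_j$. If $q_j+\ell_x$ is surjective, there is a solution in $x+M_j$. This applies when $t_j=0$, by hypothesis. It also applies when $h_j>0$, because a polynomial $\xi\eta+\alpha\xi+\beta\eta$ in $\xi,\eta$ takes all values in $k$.

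Finally let $h_{j-1}>0$. Choose $v\in M_{j-1}\setminus M_j$ with $Q(v)\in\p^j$. Then $v\notin Z_{j-1}$, while $x\in X_j\subseteq Z_{j-1}$. So $Q(x+v)\equiv c\pmod{\p^j}$ and $x+v\notin X_j$, and we are back in the first case.
\end{proof}

\section{The main result in terms of dimensions}

In this section $k$ is finite or perfect of characteristic $2$. This includes the residue fields of all non-archimedean local fields.

If $k$ is perfect of characteristic $2$, an anisotropic space with nonzero radical has dimension $1$. Indeed, for $v\neq 0$ in the radical and any $x$, the polynomial $q(x+cv)=q(x)+c^2q(v)$ has a root $c$. As polar forms are alternating in characteristic $2$, every ternary form over $k$ is isotropic. The latter also holds over finite fields of odd characteristic. Furthermore $\dim\rad V_j\leq 1$, and equality forces $\operatorname{char}k=2$ and $d_j$ odd. Put
\[
\kappa_j=\dim K_j\in\{0,1\},\qquad e_j=d_j+\kappa_j.
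\]
Thus $e_j=d_j+1$ if some $x\in M$ has $\ord Q(x)=j$ and $b(x,M)\subseteq\p^{j+1}$, and $e_j=d_j$ otherwise.

\begin{theorem}\label{perfect}
Let $k$ be finite or perfect of characteristic $2$, and let $n\geq 1$.

(i) Suppose that $k$ has a quadratic extension, as it does when it is finite. Then $M$ is $n$-universal iff both of the following hold:

\smallskip
\quad(a) $h_0\geq n$ or $e_0\geq n+1$;

\quad(b) for every $j\geq 1$, $\ h_{j-1}+h_j\geq n$ or $e_{j-1}+e_j\geq n+3$.
\smallskip

\noindent It is enough to check (b) for $j\leq 2a+1$.

(ii) Suppose that $k$ has no quadratic extension. Then $M$ is $n$-universal iff $d_0\geq n$ and $d_0+d_1\geq n+1$.
\end{theorem}

We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{delta}
In case (i), $c_j:=2h_j+2-e_j$ is non-negative and
\[
\delta_j(r)=h_j+\lceil(r-c_j)^+/2\rceil.
\]
In case (ii), $\delta_j(r)=\lfloor(d_j+r)/2\rfloor$.
\end{lemma}
\begin{proof}
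Consider case (i) and let $W$ be an $r$-extension of $V_j$. We have $\dim W^{\rm an}\leq 2$. If $\kappa_j=1$, then $\rad W$ contains an anisotropic vector, so $\rad W^{\rm an}\neq 0$ and $\dim W^{\rm an}=1$. In either case
\[
2\ind W\geq\dim W-(2-\kappa_j)=2h_j+r-c_j.
\]
Taking $W=V_j$ gives $c_j\geq 0$. Since also $\ind W\geq h_j$, we obtain the lower bound for $\delta_j(r)$.

By \eqref{mono}, the upper bound will follow from $\delta_j(c_j)=h_j$. If $\kappa_j=1$, then $c_j=0$ and this is trivial. Let $\kappa_j=0$. The space $V_j^{\rm an}$ has dimension $2-c_j$ and lies in an anisotropic plane $P$: if it is not itself a plane, take a suitable multiple of the norm form of a quadratic extension. Then $H^{h_j}\perp P$ is a $c_j$-extension of index $h_j$.

In case (ii) all binary forms are isotropic, which gives the lower bound. It is attained by $V_j\perp H^{r/2}$ for even $r$ and by $V_j\perp H^{(r-1)/2}\perp\langle 1\rangle$ for odd $r$.
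\end{proof}

The next lemma explains why $\nu_j$ does not occur in Theorem \ref{perfect}.

\begin{lemma}\label{nonu}
For $i\geq 1$ put $\gamma_i=e_{i-1}+e_i-\nu_i$. If $j\geq 1$ and $\gamma_j<\gamma_i$ for all $1\leq i<j$, then $\nu_j=0$.
\end{lemma}
\begin{proof}
Suppose that $\nu_j>0$, so that $j\geq 2$. Put $\mu_i=m_i-\nu_i$. This sequence is non-decreasing by \eqref{mnu}, and $\gamma_i=\mu_i+\kappa_{i-1}+\kappa_i$. We shall use the following consequence of $\dim\rad V_i\leq 1$.

\smallskip
($*$) If $v,v'\in Z_i$ and $w(v)=w(v')=i$, then each of $v,v'$ spans $\rad V_i$, so $w(v-\varepsilon v')>i$ for some unit $\varepsilon$.
\smallskip

From $\gamma_j<\gamma_{j-1}$ we get $\mu_j=\mu_{j-1}$, $\kappa_j=0$ and $\kappa_{j-2}=1$. Choose $z$ with $w(z)=j-2$ and $b(z,M)\subseteq\p^{j-1}$. Then $w(\pi z)=j$. Since $K_j=0$, Lemma \ref{dual} gives $x\in X_j$ with $b(x,\pi z)\notin\p^{j+1}$. On the other hand $b(Y_j+\pi M,\pi z)\subseteq\p^{j+1}$, and $Y_{j-1}\subseteq Y_j+\pi M$ because $\mu_j=\mu_{j-1}$. So $x\notin Y_{j-1}$. As $x\in Z_{j-1}$, this means that $w(x)\in\{0,1\}$. Note that $\pi x\in Y_j$.

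Choose $y\in Y_j\setminus(M_{j+1}+\pi M)$ with $w(y)$ maximal. Then $2\leq w(y)\leq j$. No $v\in X_{j-1}$ has $w(v)=w(y)-2c$ with $c\geq 1$. Otherwise $\pi^cv\in Y_j\cap\pi M$, and ($*$) applied to $y$ and $\pi^cv$ would contradict the choice of $y$. In particular $w(x)$ and $w(y)$ have opposite parities. It follows that every finite value of $w$ on $X_{j-1}$ is taken on $\oo x$ or on $\oo y$. Repeated use of ($*$) therefore gives
\begin{equation}\label{gen}
X_{j-1}\subseteq\oo x+\oo y+M_{j-1},\qquad Y_j\subseteq\p x+\oo y+M_{j+1}.
\end{equation}
Here we used $X_{j-1}\subseteq Z_{j-2}$ for the first inclusion and $Y_j=Z_j\cap M_2$ for the second. The second inclusion shows that $\nu_j=1$.

For each $i\in\{j-1,j\}$, some vector of $\oo x$ or $\oo y$ lies in $Z_i$ and has $w=i$. So $\rad V_{j-1}$ and $\rad V_j$ are nonzero, $d_{j-1}$ and $d_j$ are odd, and $m_j$ is even. Since $x,y\in Z_{j-1}$, the first inclusion in \eqref{gen} shows that all $\ell_v$ with $v\in X_{j-1}$ vanish on $\rad V_{j-1}$. By Lemma \ref{dual}, $\kappa_{j-1}=1$.

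Now $\gamma_j<\gamma_1$ reads $\mu_j+1<\mu_1+\kappa_0+\kappa_1$. So $\mu_j=\mu_1=m_1$ and $\kappa_0=\kappa_1=1$. Then $m_1$ is even, and hence so is $\nu_j=m_j-m_1$. This contradicts $\nu_j=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{perfect}.} (i) By Lemma \ref{delta}, condition $\mathrm I$ holds iff $h_0\geq n$ or $n-c_0\geq 2(n-h_0)-1$. This is (a). By the same lemma, the minimum of $\delta_{j-1}(r)+\delta_j(s)$ subject to $r+s=(n-\nu_j)^+$ is
\[
t_j+\lceil(n-\nu_j-c_{j-1}-c_j)^+/2\rceil.
\]
So $\mathrm{II}_j$ holds iff $t_j\geq n$ or $\gamma_j\geq n+3$. In particular, $\mathrm{II}_j$ implies (b) at the index $j$.

Conversely, suppose that some $\mathrm{II}_j$ fails, and take the least such $j$. Then $j\leq 2a+1$ by Lemma \ref{finite}. For $1\leq i<j$ we have $t_i\leq t_j<n$, so $\gamma_i\geq n+3>\gamma_j$. By Lemma \ref{nonu}, $\nu_j=0$, and so (b) fails at $j$.

(ii) By Lemma \ref{delta}, $\mathrm I$ means $d_0\geq n$, and $\mathrm{II}_1$ means $\lfloor(m_1+n-1)/2\rfloor\geq n$, i.e.\ $m_1\geq n+1$. If this holds and $r+s\geq n-\nu_j$, then \eqref{mnu} gives
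\[
2\bigl(\delta_{j-1}(r)+\delta_j(s)\bigr)\geq m_j+r+s-2\geq m_1+n-2\geq 2n-1.
\]
So every $\mathrm{II}_j$ holds. \qed
\medskip

If $h_j=0$ then $e_j\leq 2$. Hence for $n=1$ Theorem \ref{perfect}(i) takes the following form.

\begin{corollary}\label{localone}
A lattice $M$ over the integers of a non-archimedean local field of any characteristic is universal iff, for every $j\geq 0$ such that $V_0,\ldots,V_j$ are anisotropic, either $\dim V_j=2$ or some $x\in M$ has $\ord Q(x)=j$ and $b(x,M)\subseteq\p^{j+1}$.
\end{corollary}

\section{Some remarks on the base ring}

We begin with two phenomena in characteristic $2$. Let $k=\mathbb F_2$ and consider $x^2+xy+y^2+\pi z^2$. All $V_j$ are anisotropic, with $d_j=2$ for even $j$ and $d_j=1$ for odd $j$. Over $\mathbb Z_2$ we have $\kappa_3=0$, so the form is not universal. Over $\mathbb F_2[[\pi]]$ the third basis vector lies in the radical, so $\kappa_j=1$ for all odd $j$. Thus this anisotropic ternary form is universal.

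Next, over a local field of characteristic $0$ the least rank of an $n$-universal lattice is $\min\{2n,n+3\}$; see [HHX, HH2]. In characteristic $2$ it can be smaller.

\begin{corollary}\label{rank}
Let $F$ be a local field of characteristic $2$. The least rank of a non-degenerate $n$-universal lattice is $2n$ for $n\leq 2$, $\ n+2$ for odd $n\geq 3$, and $n+3$ for even $n\geq 4$.
\end{corollary}
\begin{proof}
Let $M$ be non-degenerate and $n$-universal, of rank $m$, and let $\rho=\rank\rad M\leq 1$. As $b$ is alternating, $m+\rho$ is even. The finite values of $w$ on $\rad M$ all have the same parity, so Lemma \ref{finite}(i) gives $\kappa_{j-1}+\kappa_j\leq\rho$ for large $j$. Also $2t_j\leq m_j\leq m$. By Theorem \ref{perfect}(i), $m\geq 2n$ or $m+\rho\geq n+3$. This gives the lower bounds.

The lattice $H^n$ has $t_j=n$ for all $j$, so it is $n$-universal. For odd $n$, the lattice $H^{(n+1)/2}\perp\langle 1\rangle$ has rank $n+2$ and $e_j=n+3$ for all even $j$. So it is $n$-universal. For even $n$, use the $(n+1)$-universal lattice of rank $n+3$ just constructed.
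\end{proof}

The invariants $\nu_j$ disappeared from Corollary \ref{one} and Theorem \ref{perfect}. The following example shows that they cannot be dropped from Theorem \ref{main}.

\medskip
\noindent{\bf Example.} Let $k=\mathbb F_2((\xi))$ and $\oo=k[[\pi]]$. Then $[k:k^2]=2$ and, since $k$ is a local field, every form over $k$ in five variables is isotropic. If $P$ denotes $x^2+xy+y^2$, then $P\perp\xi P$ is anisotropic over $k$. Let $M$ be the orthogonal sum of $H^2$ and
\[
x_1^2+x_1x_2+x_2^2+\xi\pi^2x_3^2+\pi(x_4^2+\pi x_4x_5+\xi x_5^2).
\]
This lattice is non-degenerate. We have $V_0=H^2\perp P$, $\ V_j=\langle 1,\xi\rangle$ for odd $j$, and $V_j=H^2\perp P\perp\langle\xi\rangle$ with $K_j=\langle\xi\rangle$ for even $j\geq 2$. Moreover $K_1=V_1$ and $K_3=0$. The basis vector belonging to $x_3$ gives $\nu_3=1$. Since $P\perp\xi P$ is a $2$-extension of $V_3$, we get $\delta_2(0)+\delta_3(2)=2$. So $M$ is not $3$-universal.

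On the other hand, $\delta_j(0)=2$ for even $j$. Isotropy in five variables gives $\delta_0(3)\geq 3$, and $\delta_j(3)\geq 1$ for odd $j$. An anisotropic diagonal binary form represents all of $k$, which gives $\delta_1(1)\geq 1$, and $\delta_j(1)\geq 3$ for even $j\geq 2$. So for $n=3$ all conditions of Theorem \ref{main} would hold if every $\nu_j$ were replaced by $0$.
\medskip

Finally, completeness can be weakened. Let $\oo$ be a henselian discrete valuation ring whose completion $\widehat\oo$ has field of fractions separable over $F$. By Greenberg's theorem [G], a finite system of polynomial equations over $\oo$ that is solvable in $\widehat\oo$ is solvable in $\oo$. Together with Corollary \ref{open}, this shows that $M$ is $n$-universal iff $M\otimes\widehat\oo$ is. The spaces $V_j,K_j$ and the numbers $\nu_j$ do not change under completion. So Theorems \ref{main} and \ref{perfect} hold over $\oo$ as well, with $a$ computed over $\widehat\oo$.

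\section*{References}

\noindent [B1] C. N. Beli, Representations of quadratic lattices over dyadic local fields, arXiv:1905.04552.
\medskip

\noindent [B2] C. N. Beli, Universal integral quadratic forms over dyadic local fields, arXiv:2008.10113.
\medskip

\noindent [BT] F. Bruhat and J. Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II. Groupes unitaires, Bull. Soc. Math. France 115 (1987), 141--195.
\medskip

\noindent [EKM] R. Elman, N. Karpenko and A. Merkurjev, The Algebraic and Geometric Theory of Quadratic Forms, Amer. Math. Soc., Providence (2008).
\medskip

\noindent [ET] M. A. Elomary and J.-P. Tignol, Springer's theorem for tame quadratic forms over Henselian fields, arXiv:1002.1153.
\medskip

\noindent [G] M. J. Greenberg, Rational points in Henselian discrete valuation rings, Publ. Math. IH\'ES 31 (1966), 59--64.
\medskip

\noindent [HH1] Z. He and Y. Hu, On $k$-universal quadratic lattices over unramified dyadic local fields, arXiv:2204.02096.
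\medskip

\noindent [HH2] Z. He and Y. Hu, On $n$-universal quadratic forms over dyadic local fields, arXiv:2204.01997.
\medskip

\noindent [HHX] Z. He, Y. Hu and F. Xu, On indefinite $k$-universal integral quadratic forms over number fields, arXiv:2201.10730.
\medskip

\noindent [OM] O. T. O'Meara, The integral representations of quadratic forms over local fields, Amer. J. Math. 80 (1958), 843--878.
\medskip

\noindent [W] G. L. Watson, Transformations of a quadratic form which do not increase the class-number, Proc. London Math. Soc. (3) 12 (1962), 577--587.
\medskip

\noindent [XZ] F. Xu and Y. Zhang, On indefinite and potentially universal quadratic forms over number fields, arXiv:2004.02090.

\end{document}
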